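\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\calH}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\calD}{\mathcal D}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\begin{document}

\title[Recovering regularity from traces]{Recovering the regularity of a function from its traces: Universal results}
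\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le d<D$. Multifractal spectra measured on $d$-dimensional cuts of $\R^D$ are usually converted into spectra of the whole field by adding $D-d$. We study this rule for individual functions, with no genericity assumption. For every Borel function $f$ and every space $B^s_{p,p}$, we prove that it holds exactly, in almost every direction, for the dimension of the sets on which $f$ must be modified in order to belong to that space. We also obtain a converse to the almost everywhere trace theorem: a function whose traces are almost all in $B^s_{p,p}$ coincides locally with an element of $B^s_{p,p}(\R^D)$ outside a set of arbitrarily small $(D-d)$-capacity. Finally, we prove the rule for the increasing part of the H\"older spectrum of every uniformly H\"older function satisfying the scaling hypothesis of Frisch and Parisi, and we show that it fails under two natural weakenings of this hypothesis.
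\end{abstract}

\maketitle

\section{Introduction}

Trace theorems deduce the smoothness of restrictions from that of the function. In applications the question is often the opposite one, because only restrictions can be observed. This article studies what the traces of an arbitrary function on the $d$-dimensional affine subspaces of $\R^D$ reveal about the function itself.

\medskip

Both global and pointwise regularity will be considered. A locally bounded function $f$ belongs to $\mathcal C^\alpha(x)$ when $|f(y)-P(y)|\le C|y-x|^\alpha$ near $x$, for some polynomial $P$ of degree at most $\lfloor\alpha\rfloor$. Its \emph{H\"older exponent} and its \emph{spectrum of singularities} are
\[
h_f(x)=\sup\{\alpha\ge0: f\in\mathcal C^\alpha(x)\},\qquad d_f(h)=\dim\{x:h_f(x)=h\},
\]
where $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$.

Throughout, $0<d<D$ are integers, $d':=D-d$, and $\Gr$ is the Grassmannian of $d$-dimensional linear subspaces of $\R^D$, a manifold of dimension $dd'$. A \emph{plane} is a set $V=H+a$ with $H\in\Gr$ and $a\in H^\perp$. The trace $f_V$ is the restriction of $f$ to $V\simeq\R^d$.

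\medskip

Frisch and Parisi \cite{FP} described a turbulent velocity field through the dimensions of the sets on which its increments at scale $r$ behave like $r^h$. Measurements are made along lines, and they are converted into three-dimensional information (see for instance \cite{MS}) by the \emph{additive rule}
\begin{equation}\label{rule}
d_{f_V}(h)=d_f(h)-d'.
\end{equation}
The usual justification is the slicing theorem of Marstrand and Mattila \cite{Mar,Mat}. However, that theorem concerns the sets $V\cap\{h_f=h\}$, and at a point of such a set the trace may be much smoother than $f$.

\medskip

For arbitrary functions, what is known goes from $f$ to its traces. The basic result is due to Jaffard \cite{J95}.

\begin{theorem}\label{thJ}
Let $0<p,s<\infty$, $f\in B^s_{p,\infty}(\R^D)$ and $H\in\Gr$. For almost every $a\in H^\perp$, the trace $f_{H+a}$ belongs to $B^{s'}_{p,\infty}$ for all $s'<s$.
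\end{theorem}

In $B^s_{p,q}$ one can take $s'=s$ exactly when $q\le p$ \cite{Br}. The Fubini property \cite[Theorem 4.4]{Tr} gives a converse for $q=p$, but only if the norms of the traces are $p$-integrable. Equality in \eqref{rule} was obtained for generic functions by Aubry, Maman and Seuret \cite{AMS}.

\begin{theorem}\label{thAMS}
Let $0<p<\infty$, $0<q\le\infty$, $s>d/p$ and $H\in\Gr$. For a prevalent set of $f\in B^s_{p,q}(\R^D)$, almost every trace $f_{H+a}$ has spectrum $d+(h-s)p$ on $[s-d/p,s]$.
\end{theorem}

Rible and Seuret \cite{RS} recently returned to the validity of this inference. They treat prevalent functions in Besov spaces built on a product of Gibbs measures, with $H$ a coordinate subspace. The spectra they find do not obey \eqref{rule} in general.

\medskip

We shall fix the function and let the direction vary. Our first result holds for all functions, provided that singularities are counted in the manner of Lusin's theorem. Write $B^s_p:=B^s_{p,p}$, for $0<s<\infty$ and $0<p\le\infty$. These spaces are defined by differences (\S\ref{secBesov}), and $B^s_\infty$ is the H\"older--Zygmund space $C^s$. Let $\calH^t_\infty$ be the Hausdorff content.

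\begin{definition}
Let $t>0$. A Borel function $f:\R^n\to\R$ is \emph{$t$-quasi $B^s_p$} if, for every ball $B$ and every $\eta>0$, there are $g\in B^s_p(\R^n)$ and a set $U$ such that
\[
\calH^t_\infty(U)<\eta\qquad\text{and}\qquad f=g\ \text{ a.e.\ on }B\setminus U.
\]
The \emph{Lusin spectrum} $\Lambda_f(s,p)\in[0,n]$ is the infimum of these $t$. We put $\Lambda_f(h):=\Lambda_f(h,\infty)$.
\end{definition}

\begin{theorem}\label{main}
Let $f:\R^D\to\R$ be any Borel function, $0<s<\infty$ and $0<p\le\infty$. For almost every $H\in\Gr$,
\begin{equation}\label{eqmain}
\esssup_{a\in H^\perp}\Lambda_{f_{H+a}}(s,p)=\max\big(0,\ \Lambda_f(s,p)-d'\big).
\end{equation}
More precisely, the inequality $\le$ holds for every $H$. If $t:=\Lambda_f(s,p)>d'$, equality holds outside a set of directions of dimension at most $dd'-(t-d')$.
\end{theorem}

At the bottom of the scale we obtain a converse to Theorem \ref{thJ}. It involves no loss of smoothness, and no bound on the norms of the traces is assumed. We denote by $\Capa_t$ the Riesz capacity with kernel $|x|^{-t}$.

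\begin{theorem}\label{converse}
Let $f:\R^D\to\R$ be Borel. Assume that, for all $H$ in a set of positive measure, almost every trace $f_{H+a}$ is locally in $B^s_p$. Then for every ball $B$ and every $\eta>0$ there are $g\in B^s_p(\R^D)$ and an open set $U$ with $\Capa_{d'}(U)<\eta$ such that $f=g$ a.e.\ on $B\setminus U$.
\end{theorem}

We now turn to the H\"older spectrum. Let $\Pi_m$ be the space of polynomials of degree less than $m$. For a ball $B\subset\R^n$, set
\[
\osc^m_p(f,B):=\inf_{P\in\Pi_m}\Big(\frac1{\Leb_n(B)}\int_B|f-P|^p\Big)^{1/p}.
\]
If $h_f(x)=h<m$, then $\osc^m_1(f,B(x,r))\le\osc^m_\infty(f,B(x,r))\le r^{h-o(1)}$.

\begin{definition}\label{defcusp}
Let $f$ be continuous and $h_f(x)=h<m$. The point $x$ is a \emph{cusp} if
\[
\liminf_{r\to0}\frac{\log\osc^m_1(f,B(x,r))}{\log r}=h,
\]
and a \emph{scaling point} if moreover this lower limit is a limit. The set of scaling points of exponent $h$ is denoted by $S_f(h)$.
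\end{definition}

These notions do not depend on $m$ (Lemma \ref{order}). When $h<1$, a point of exponent $h$ is a scaling point if and only if the mean increment of $f$ in $B(x,r)$ is $r^{h+o(1)}$. This is the behavior postulated by Frisch and Parisi.

\begin{theorem}\label{holder}
Let $f:\R^D\to\R$ be locally in $C^\alpha$ for some $\alpha\in(0,1)$, and let $0<h<\infty$ and $t>d'$.
\begin{enumerate}
\item Let $\mu$ be a compactly supported probability measure carried by $S_f(h)$, with $\mu(B(x,r))\le Cr^t$ for all $x,r$. For all $H$ outside a set of dimension at most $dd'-(t-d')$,
\[
h_{f_{H+x}}(x)=h\qquad\text{for $\mu$-almost every }x.
\]
\item Assume that $\dim S_f(h)=t$. For all $H$ outside a set of dimension at most $dd'-(t-d')$, we have $\esssup_a d_{f_{H+a}}(h)\ge t-d'$. If in addition $\dim\{h_f\le h\}=t$, then for these $H$
\[
\esssup_{a\in H^\perp}d_{f_{H+a}}(h)=d_f(h)-d'.
\]
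\end{enumerate}
\end{theorem}

The two spectra are related as follows.

\begin{proposition}\label{compare}
Let $f:\R^n\to\R$ be Borel and $h>0$.
\begin{enumerate}
\item If $f$ is locally in $B^s_p$ with $p<\infty$, then $\Lambda_f(h)\le\max(0,n+(h-s)p)$.
\item If $f$ is continuous, its cusps of exponent less than $h$ form a set of dimension at most $\Lambda_f(h)$.
\end{enumerate}
\end{proposition}

Thus, whenever the cusps of exponent $h$ attain the Frisch--Parisi value $n+(h-s)p$, this value equals $\Lambda_f(h^+)$. Combined with Theorem \ref{main}, the proposition allows one to compute a $D$-dimensional spectrum from $d$-dimensional data.

\begin{corollary}\label{infer}
Let $f:\R^D\to\R$ be continuous and $p<\infty$. Assume that, for all $H$ in a set of positive measure, almost every $f_{H+a}$ is locally in $B^{s'}_p$ for all $0<s'<s$. Let $h>0$ satisfy $d+(h-s)p>0$. Then the cusps of $f$ of exponent at most $h$ form a set of dimension at most $D+(h-s)p$.

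Assume moreover that all points with $h_f\le h$ are cusps, and that for some $H$ the equality $d_{f_{H+a}}(h)=d+(h-s)p$ holds for a set of $a$ of positive measure. Then $\dim\{h_f\le h\}=D+(h-s)p$.
\end{corollary}

Some comments are in order. The examples are given in Appendix \ref{appEx}.

\begin{itemize}
\item The hypothesis on scaling points is essential in Theorem \ref{holder}. There is a H\"older function whose singularities are all cusps of exponent $h$ and attain the Frisch--Parisi value, while in almost every direction no trace has a point of exponent $h$. There is another one with $\osc^1_\infty(f,B(x,r))=r^{h+o(1)}$ almost everywhere, while almost all its traces are $C^\infty$.

\item Theorem \ref{main} contains the slicing theorem for compact sets of measure zero, with Orponen's bound \cite{Or} on the exceptional directions. In particular the bound cannot be improved in the plane. The index $d'$ in Theorem \ref{converse} cannot be lowered.

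\item Let $\xi$ be a positive power of a Gibbs measure. Consider a series of sufficiently regular, compactly supported wavelets whose coefficient on each dyadic cube $Q$ has modulus comparable to $\xi(Q)$. Then $h_f$ is the lower local dimension of $\xi$ (see \cite{BS}). A wavelet coefficient is dominated by $\osc^m_1$ on a ball containing the support of the wavelet, so every point where the local dimension exists is a scaling point. Hence Theorem \ref{holder} gives the additive rule on the increasing part of the spectrum, wherever $d_f(h)>d'$. No product structure is needed, and the signs of the coefficients are arbitrary.

\item Theorem \ref{holder} gives only a lower bound on the decreasing part of a spectrum. It does not imply Theorem \ref{thAMS}, whose proof uses singularities that are active along sparse sequences of scales.
\end{itemize}

\begin{remark}
Several ingredients are classical. Modification outside sets of small content is a standard theme for Sobolev and Besov functions, and Proposition \ref{compare}(1) is a variant of known results \cite{BHS,HT}. The energy estimates of \S\ref{secSlices} go back to Mattila \cite{Mat}, Falconer \cite{Fa} and Orponen \cite{Or}. Oscillations in measure come from the work of John and Str\"omberg \cite{St}, and interpolation on grids is used in a related way by Journ\'e \cite{Jo}.
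\end{remark}

The following strengthening of Theorem \ref{converse} is left open.

\begin{question}
If almost all traces of $f$ are locally in $B^s_p$ and $s'<s$, can one find $g\in B^{s'}_p(\R^D)$ that agrees with $f$ on $B\cap V$ for all $V$ outside a set of planes of arbitrarily small measure?
\end{question}

Section \ref{secPrel} collects the tools. In Section \ref{secMain}, Theorems \ref{main} and \ref{converse} are reduced to a reconstruction theorem, which is proved in Section \ref{secKey}. Section \ref{secHolder} is devoted to Theorem \ref{holder}. Appendix \ref{appMeas} deals with measurability.

\section{Preliminaries}\label{secPrel}

We write $X\lesssim Y$ when $X\le CY$, with $C$ independent of the cubes and scales involved and of the parameter $\eta$. A dyadic cube $Q$ has center $x_Q$ and side $\ell_Q$, and $kQ$ is the concentric cube of side $k\ell_Q$. Orthogonal projections are denoted by $\pi_H$ and $\pi_{H^\perp}$. For $p=\infty$, a sum $\sum_Q\ell_Q^{n-sp}\lambda_Q^p$ stands for $\sup_Q\ell_Q^{-s}\lambda_Q$.

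\subsection{Contents and capacities}

The content $\calH^u_\infty(W)$ is the infimum of $\sum_i(\diam A_i)^u$ over the countable covers of $W$. We agree that $\calH^0_\infty(W)=1$ if $W\neq\emptyset$, and $\calH^0_\infty(\emptyset)=0$. Energies and capacities are defined by
\[
I_u(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^u},\qquad \Capa_u(U)=\sup_\mu\frac1{I_u(\mu)},
\]
the supremum being over probability measures with compact support in $U$. Densities are identified with measures. By Frostman's lemma \cite[Theorem 8.8]{Mat}, Borel subsets $U$ of a fixed ball satisfy
\begin{equation}\label{frost}
\calH^t_\infty(U)\lesssim\Capa_u(U)\qquad\text{if }t>u>0.
\end{equation}
For a Borel set $W$ and a bounded, compactly supported $\varphi\ge0$, we have
\begin{equation}\label{CS}
\int_W\varphi\le\calH^u_\infty(W)^{1/2}\,I_u(\varphi)^{1/2}.
\end{equation}
Indeed, disjoint Borel sets $A_i$ satisfy $\sum_i(\int_{A_i}\varphi)^2(\diam A_i)^{-u}\le I_u(\varphi)$, and one applies the Cauchy--Schwarz inequality.

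\begin{lemma}\label{density}
Let $0<t\le n$, $\eps>0$, and let $U\subset\R^n$ satisfy $\calH^t_\infty(U)<\eta<1$. There is a set $U'$ with $\calH^{t+\eps}_\infty(U')\lesssim\eta$ such that $\Leb_n(U\cap B(x,r))=O(r^{n+\eps})$ as $r\to0$, for every $x\notin U'$.
\end{lemma}

\begin{proof}
Cover $U$ by balls $B(y_i,r_i)$ with $\sum r_i^t<\eta$, and put $\sigma=\sum r_i^t\delta_{y_i}$. Let $U'$ consist of the balls $B(y_i,2r_i)$ and of the points $x$ with $\sigma(B(x,r))>r^{t+\eps}$ for some $r\le1$. The $5r$-covering lemma gives the bound on its content. If $x\notin U'$ and $B(y_i,r_i)$ meets $B(x,r)$, then $r_i\le r$ and $y_i\in B(x,2r)$. Hence $\Leb_n(U\cap B(x,r))\lesssim r^{n-t}\sigma(B(x,2r))\lesssim r^{n+\eps}$.
\end{proof}

\subsection{Besov spaces and polynomials}\label{secBesov}

Fix an integer $m>s$ and let $\omega_m(g,r)_p=\sup_{|y|\le r}\|\Delta^m_yg\|_p$. The space $B^s_p(\R^n)$ consists of the $g\in L^p$ such that $(2^{js}\omega_m(g,2^{-j})_p)_{j\ge0}\in\ell^p$. It does not depend on $m$, and it is the usual Fourier-analytic space when $s>n(1/p-1)$. We use three standard facts; see \cite{DP} for the underlying inequalities, including the case $p<1$.

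\begin{enumerate}
\item[(B1)] Let $g\in B^s_p(\R^n)$ and $K>0$. For each $j\ge0$, take a family of balls of radius $K2^{-j}$, with overlap bounded independently of $j$. Then $\sum_j\sum_B2^{j(sp-n)}\osc^m_p(g,B)^p<\infty$. This follows from Whitney's inequality.

\item[(B2)] For dyadic cubes with $\ell_Q\le1$, let $a_Q$ be smooth and supported in $3Q$, with $|\partial^\beta a_Q|\le\lambda_Q\ell_Q^{-|\beta|}$ for $|\beta|\le m$. If $\sum\ell_Q^{n-sp}\lambda_Q^p<\infty$, then $\sum a_Q$ converges a.e.\ to an element of $B^s_p$. Indeed, the sum $g_j$ of the terms of generation $j$ satisfies
\[
\omega_m(g_j,2^{-i})_p\lesssim\min(1,2^{(j-i)m})\Big(\sum_{\ell_Q=2^{-j}}\ell_Q^n\lambda_Q^p\Big)^{1/p},
\]
and one concludes by the discrete Hardy inequality.

\item[(B3)] If $g\in B^s_p(\R^D)$ and $H\in\Gr$, then $g_{H+a}\in B^s_p$ for almost every $a$. For $p<\infty$ this is Fubini's theorem, since $\omega_m(g,r)_p^p$ is comparable to the mean of $\|\Delta^m_yg\|_p^p$ over $|y|\le r$.
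\end{enumerate}

We also use the Remez inequality \cite{BG}. Let $Q$ be a cube or a ball of size $\ell$, and $P\in\Pi_M$. If $|P|\le\lambda$ on half of $Q$, or if the mean of $|P|$ on $Q$ is at most $\lambda$, then
\begin{equation}\label{remez}
|\partial^\beta P|\lesssim\lambda\ell^{-|\beta|}\quad\text{on }3Q,\text{ for all }\beta.
\end{equation}

\begin{lemma}\label{order}
Definition \ref{defcusp} does not depend on the integer $m>h$.
\end{lemma}

\begin{proof}
Let $h<m<M$, so that $\osc^M_1\le\osc^m_1$. Suppose that the mean of $|f-T|$ on $B(x,r)$ is at most $r^{h+c}$, with $T\in\Pi_M$, $c>0$ and $r$ small. Some $P\in\Pi_m$ satisfies $|f-P|\le r^{h-o(1)}$ on this ball. By \eqref{remez} applied to $T-P$, the derivatives of order $m$ of $T$ are at most $r^{h-m-o(1)}$ there. Taylor's formula gives
\[
\osc^m_1(f,B(x,r^{1+\theta}))\lesssim r^{h+c-n\theta}+r^{h+m\theta-o(1)}.
\]
For small $\theta>0$, both exponents exceed $(1+\theta)h$. So if $\osc^M_1$ decays with an exponent larger than $h$, at all scales or along a sequence, the same is true of $\osc^m_1$.
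\end{proof}

\subsection{Energies of slices}\label{secSlices}

For a signed measure $\chi$ with compact support in $\R^D$, put
\[
J_u(\chi,H)=\int_{\R^D}|\hat\chi(\xi)|^2\,|\pi_H\xi|^{u-d}\,d\xi\quad(0<u<d),\qquad J_0(\chi,H)=\int_{H^\perp}|\hat\chi|^2.
\]
The Fourier expression of the energy \cite[Lemma 12.12]{Mat} on each plane, followed by Plancherel's theorem in $a$, gives
\begin{equation}\label{planch}
\int_{H^\perp}I_u(\varphi_{H+a})\,da=c\,J_u(\varphi,H)
\end{equation}
for $0\le u<d$ and bounded, compactly supported $\varphi\ge0$.

\begin{definition}
Let $0\le u<d$. A probability measure $\nu$ on $\Gr$ is \emph{$u$-admissible} if $\nu\{H:H\subset W\}=0$ for every hyperplane $W$, and if for all $\chi$
\begin{equation}\label{adm}
\int J_u(\chi,H)\,d\nu(H)\le C\int_{\R^D}|\hat\chi(\xi)|^2|\xi|^{u-d}\,d\xi.
\end{equation}
\end{definition}

The last integral is a constant multiple of $I_{u+d'}(\chi)$ whenever $I_{u+d'}(|\chi|)$ is finite. Normalized restrictions of $u$-admissible measures are $u$-admissible.

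\begin{lemma}\label{slices}
The invariant measure on $\Gr$ is $0$-admissible. Moreover, for $0<u<d$:
\begin{enumerate}
\item Every analytic subset of $\Gr$ of dimension greater than $dd'-u$ carries a $u$-admissible measure.
\item If $\chi$ is supported in a ball of fixed radius, the total variation of its image under $\pi_{H^\perp}$ is $\lesssim J_u(\chi,H)^{1/2}$.
\item If $\mu\ge0$, $J_u(\mu,H)<\infty$ and $\mu(F)>0$, then $\dim F\cap(H+a)\ge u$ for a set of $a$ of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by integration in polar coordinates.

(1) Frostman's lemma provides $\nu$ with $\nu(B(H,r))\lesssim r^\beta$ for some $\beta>dd'-u$. For a unit vector $\xi$, the set $\{H:|\pi_H\xi|\le r\}$ lies within distance $Cr$ of the submanifold $\{H\subset\xi^\perp\}$, of dimension $dd'-d$. Its measure is therefore $\lesssim r^{\beta-dd'+d}$. This exponent exceeds $d-u$, so $\int|\pi_H\xi|^{u-d}d\nu(H)\lesssim1$.

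(2) Let $\psi\in C_c^\infty(H)$ equal $1$ on the projection of the ball. Since $\chi=(\psi\circ\pi_H)\chi$, for $\xi\in H^\perp$ we have
\[
|\hat\chi(\xi)|^2\lesssim\Big(\int_H|\hat\chi(\xi-\zeta)||\hat\psi(\zeta)|\,d\zeta\Big)^2\lesssim\int_H|\hat\chi(\xi-\zeta)|^2|\zeta|^{u-d}\,d\zeta.
\]
Thus $J_0(\chi,H)\lesssim J_u(\chi,H)$. This bounds the $L^2$ norm of the image, hence its $L^1$ norm.

(3) We may take $F$ compact. Let $F_\eps$ be its closed $\eps$-neighborhood, and $\psi_\eps\ge0$ a mollifier supported in $B(0,\eps)$. Apply \eqref{CS} on each plane to $(\mu|_F)*\psi_\eps\le\mu*\psi_\eps$, and then use \eqref{planch}. We get
\[
\mu(F)^2\lesssim J_u(\mu,H)\int_{H^\perp}\calH^u_\infty(F_\eps\cap(H+a))\,da.
\]
If $\calH^u_\infty(F\cap(H+a))=0$ for almost every $a$, the integral tends to $0$ with $\eps$, by compactness and dominated convergence. This is impossible.
\end{proof}

\subsection{Oscillations in measure}

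Let $f$ be a Borel function on $\R^n$ and fix $M\ge1$. We say that $P\in\Pi_M$ \emph{fits $f$ on $Q$ within $\lambda$} if
\[
\Leb_n\{x\in5Q:|f(x)-P(x)|>\lambda\}\le2^{-n-2}\ell_Q^n.
\]
Let $e(Q)<\infty$ be the infimum of the $\lambda$ for which such a $P$ exists.

Suppose that $Q'\subset5Q$ and $\ell_{Q'}=\ell_Q/2$, and that $P,P'$ fit $f$ on $Q,Q'$ within $\lambda,\lambda'$. The two exceptional sets cover at most half of $Q'$, so \eqref{remez} yields
\begin{equation}\label{chain}
|\partial^\beta(P-P')|\lesssim(\lambda+\lambda')\,\ell_{Q'}^{-|\beta|}\quad\text{on }3Q'.
\end{equation}
For a ball $B$, let $\calD(B)$ be the family of dyadic cubes with $\ell_Q\le1$ and $3Q\cap B\ne\emptyset$. The next lemma is an extension result of Whitney type.

\begin{lemma}\label{extension}
Let $\calB\subset\calD(B)$, and let $U$ be the union of the interiors of the cubes $3Q$, $Q\in\calB$. If
\[
\sum_{Q\in\calD(B)\setminus\calB}\ell_Q^{n-sp}e(Q)^p<\infty,
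\]
then $f$ coincides a.e.\ on $B\setminus U$ with an element of $B^s_p(\R^n)$.
\end{lemma}

\begin{proof}
The numbers $\lambda_Q=e(Q)+\ell_Q^{s+1}$ satisfy the same summability condition. Choose $P_Q$ fitting $f$ on $Q$ within $\lambda_Q$. In each generation, take a standard smooth partition of unity $(\phi_Q)$, with $\phi_Q$ supported in the interior of $3Q$. Let $\calD_j$ be the set of cubes of $\calD(B)\setminus\calB$ of side $2^{-j}$, and put
\[
g=\sum_{Q\in\calD_0}\phi_QP_Q+\sum_{j\ge0}\ \sum_{Q\in\calD_j,\,Q'\in\calD_{j+1}}\phi_Q\phi_{Q'}(P_{Q'}-P_Q).
\]
If $\phi_Q\phi_{Q'}\not\equiv0$, then $Q'\subset5Q$. Hence $g\in B^s_p$, by \eqref{chain} and (B2).

On $B\setminus U$ we have $\sum_{Q\in\calD_j}\phi_Q=1$ for all $j$. So the partial sums of the series reduce there to $\sum_{Q\in\calD_j}\phi_QP_Q$. Almost every $x$ is a point of approximate continuity of $f$. For almost every $x$ we also have $\lambda_Q\to0$ as $Q\notin\calB$ shrinks with $x\in3Q$, because $\sum_{Q\notin\calB}\lambda_Q^p\mathbf 1_{3Q}$ is integrable (the case $p=\infty$ is clear). At such a point, given $\eps>0$, we have $|P_Q-f(x)|\le\eps$ on half of $Q$ for all small enough such cubes. By \eqref{remez}, $P_Q(x)\to f(x)$. Thus $g=f$ a.e.\ on $B\setminus U$.
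\end{proof}

\subsection{From planes to cubes}

Now let $n=D$, fix $m\ge1$, and define $e(Q)$ with $M:=D(m-1)+1$. Given constants $K$ and $\kappa$, put $B_Q=B(x_Q,K\ell_Q)$ and, for a plane $V$,
\[
e(V,Q)=\inf\big\{\lambda>0:\ \exists P\in\Pi_m,\ \Leb_d\{x\in V\cap B_Q:|f-P|>\lambda\}<\kappa\ell_Q^d\big\}.
\]
One may restrict the infimum to rational $\lambda$ and to polynomials with rational coefficients, so $e(V,Q)$ is Borel in $V$. Note that
\begin{equation}\label{small}
e(V,Q)=0\qquad\text{if }\Leb_d(V\cap B_Q)<\kappa\ell_Q^d.
\end{equation}
A tuple $(H_1,\dots,H_D)\in\Gr^D$ is \emph{transversal} if $\R^D$ has a basis $(v_i)$ with $v_i\in H_i$ for every $i$.

\begin{lemma}\label{local}
Let $(H_1^0,\dots,H_D^0)$ be transversal. There are open neighborhoods $\calO_i$ of $H^0_i$ and positive constants $K,\kappa,C$, with $5Q\subset B_Q$, having the following property. If $H_i\in\calO_i$, $\lambda>0$ and
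\[
\Leb_{d'}\{a\in H_i^\perp:e(H_i+a,Q)>\lambda\}\le\kappa\ell_Q^{d'}\qquad(1\le i\le D),
\]
then $e(Q)\le C\lambda$.
\end{lemma}

\begin{proof}
By scaling, assume that $x_Q=0$ and $\ell_Q=1$. Take a basis $v_i^0\in H_i^0$, and let $T$ be the matrix with columns $\pi_{H_i}v_i^0$. If the $\calO_i$ are small, $T$ and $T^{-1}$ are uniformly bounded. Choose $L$ and $K$ such that $5Q\subset T([-L,L]^D)\subset B(0,K)$ for all these $T$.

On each plane $V=H_i+a$ with $e(V,Q)\le\lambda$, let $f_i$ be the first rational polynomial that meets the condition defining $e(V,Q)$ at level $2\lambda$. On the other planes parallel to $H_i$, let $f_i=0$. Then $|f-f_i|\le2\lambda$ on $B_Q$ for all $i$, outside a Borel set $Z$ of measure at most $C_K\kappa$. Put $F=f\circ T$ and $F_i=f_i\circ T$. The function $F_i$ is a polynomial of degree less than $m$ in the $i$-th variable.

Fix $m$ disjoint nondegenerate closed intervals in $[-L,L]$. For each $i$, choose nodes $y^i_1,\dots,y^i_m$ uniformly in these intervals, all choices being independent. Let $\mathcal I_i$ be Lagrange interpolation at these nodes in the $i$-th variable. Then $P=\mathcal I_1\cdots\mathcal I_DF$ belongs to $\Pi_M$. Since $\mathcal I_iF_i=F_i$,
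\[
F-P=\sum_{i=1}^D\mathcal I_1\cdots\mathcal I_{i-1}(\mathrm{Id}-\mathcal I_i)(F-F_i).
\]
For $x\in[-L,L]^D$, this expresses $(F-P)(x)$ as a combination, with bounded coefficients, of values of the $F-F_i$ on the grid $\prod_i\{x_i,y^i_1,\dots,y^i_m\}$. So $|F-P|(x)\le C\lambda$ unless this grid meets $T^{-1}Z$.

If $x$ is also chosen uniformly, each point of the grid has a bounded density. The grid therefore meets $T^{-1}Z$ with probability at most $C'\kappa$, where $C'$ does not depend on $\kappa$. By Fubini's theorem, some choice of nodes gives the same bound for the probability in $x$ alone. If $\kappa$ is small enough, $P\circ T^{-1}$ then fits $f$ on $Q$ within $C\lambda$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{converse}}\label{secMain}

\subsection{Upper bound}

Let $\tau>\max(\Lambda_f(s,p),d')$ and $H\in\Gr$. For each $k$, the function $f$ coincides a.e.\ on $B(0,k)$ with some $g_k\in B^s_p(\R^D)$, outside a union of balls $B_{k,i}$ whose radii satisfy $\sum_ir_{k,i}^\tau\le2^{-k}$. We have
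\[
\int_{H^\perp}\ \sum_{i:\,B_{k,i}\cap(H+a)\ne\emptyset}r_{k,i}^{\tau-d'}\,da\lesssim2^{-k},
\]
so the inner sum tends to $0$ for almost every $a$. By (B3) and Fubini's theorem, almost every $f_{H+a}$ is $(\tau-d')$-quasi $B^s_p$. This gives the inequality $\le$ in \eqref{eqmain}.

\subsection{A reconstruction theorem}

For $0<u<d$, let $\Theta_u$ be the set of $H$ such that almost every $f_{H+a}$ is $u$-quasi $B^s_p$. These sets increase with $u$, and they are analytic by Lemma \ref{meas}. Let $\Theta_0$ be the set of $H$ such that almost every $f_{H+a}$ is locally in $B^s_p$. The following result is proved in Section \ref{secKey}.

\begin{theorem}\label{key}
Let $0\le u<d$, and assume that $\Theta_u$ carries a $u$-admissible measure $\nu$. For every ball $B$ and every $\eta>0$, there are $g\in B^s_p(\R^D)$ and an open set $U$ such that $\Capa_{u+d'}(U)<\eta$ and $f=g$ a.e.\ on $B\setminus U$.
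\end{theorem}

Theorem \ref{converse} is the case $u=0$, with $\nu$ a normalized restriction of the invariant measure.

\subsection{Lower bound}

Let $t=\Lambda_f(s,p)>d'$. Every direction for which \eqref{eqmain} fails belongs to $\Theta_u$ for some rational $u\in(0,t-d')$. Suppose that these directions form a set of dimension greater than $dd'-(t-d')$. Then so does one of the $\Theta_u$. Increasing $u$ towards $t-d'$, we obtain $\dim\Theta_u>dd'-u$.

By Lemma \ref{slices}(1), Theorem \ref{key} applies. Together with \eqref{frost}, it gives $\Lambda_f(s,p)\le u+d'<t$, a contradiction. Theorem \ref{main} follows.

\subsection{Comparison with the H\"older spectrum}

\begin{proof}[Proof of Proposition \ref{compare}]
(1) Take $M>s$ and a ball $B$. By (B1) and Chebyshev's inequality, $\sum_{Q\in\calD(B)}\ell_Q^{n-sp}e(Q)^p<\infty$. Hence the family $\calB=\{Q\in\calD(B):e(Q)>N\ell_Q^h\}$ satisfies $\sum_{Q\in\calB}\ell_Q^{n+(h-s)p}\le CN^{-p}$. Apply Lemma \ref{extension} with the indices $(h,\infty)$, and let $N\to\infty$.

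(2) We may assume that $\Lambda_f(h)<t\le n$. Let $f=g$ a.e.\ on $B\setminus U$, with $g\in C^h$ and $\calH^t_\infty(U)<\eta$, and let $U'$ be given by Lemma \ref{density}. Consider a point $x\notin U'$ interior to $B$, with $h':=h_f(x)<h<m$.

On $B(x,r)$ we have $|g-T|\lesssim r^h$ and $|f-P|\le r^{h'-o(1)}$ for some $T,P\in\Pi_m$. Thus $|T-P|\le r^{h'-o(1)}$ on half of this ball, hence on all of it by \eqref{remez}. It follows that the mean of $|f-T|$ on $B(x,r)$ is $\lesssim r^h+r^{\eps+h'-o(1)}$, so $x$ is not a cusp. The cusps under consideration that are interior to $B$ therefore lie in $U'$. Since $\eta$ is arbitrary, their dimension is at most $t+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infer}]
Apply Proposition \ref{compare}(1) to the traces, and then Theorem \ref{main}. We obtain $\Lambda_f(h+\eps)\le D+(h+\eps-s)p$ for all $\eps>0$. Proposition \ref{compare}(2) gives the first assertion.

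For the second, note that $h_{f_V}\ge h_f$ on $V$. By \cite[Theorem 7.7]{Mat}, for every $H$ and almost every $a$,
\begin{equation}\label{easy}
d_{f_{H+a}}(h)\le\max\big(0,\dim\{h_f\le h\}-d'\big).
\end{equation}
This gives $\dim\{h_f\le h\}\ge D+(h-s)p$.
\end{proof}

\section{Proof of Theorem \ref{key}: reconstruction from the traces}\label{secKey}

We discard the cubes in which the planes are too often defective. An energy estimate shows that these cubes have small capacity, and Lemma \ref{local} controls $f$ on all the others.

Write $dV=da\,d\nu(H)$. The elements of the support of $\nu$ span $\R^D$, so this support contains a transversal tuple. Fix $m>s$, let $\calO_i,K,\kappa$ be given by Lemma \ref{local}, and put $\nu_0=\min_i\nu(\calO_i)>0$. Let $B'$ be a ball containing $B_Q$ for every $Q\in\calD(B)$. We only consider planes that meet $B'$. They form a set of finite measure.

\subsection{The defect of a plane}

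Let $\eta>0$. For almost every $V$ there are $g_V\in B^s_p(V)$ and $U_V\subset V\cap B'$ such that $\calH^u_\infty(U_V)<\eta$ and $f=g_V$ a.e.\ on $(V\cap B')\setminus U_V$. When $u=0$ we take $U_V=\emptyset$. By Lemma \ref{meas}, we may assume that $\{(V,x):x\in U_V\}$ is Borel.

Say that $Q\in\calD(B)$ is \emph{clean for $V$} if $\Leb_d(U_V\cap B_Q)<\kappa\ell_Q^d/2$. If $V$ meets $B_Q$, let $B_{V,Q}$ be the ball of $V$ of radius $K\ell_Q$ concentric with $V\cap B_Q$. For a clean cube, Chebyshev's inequality gives
\[
e(V,Q)\lesssim\osc^m_p(g_V,B_{V,Q}).
\]
In each generation the balls $B_{V,Q}$ have bounded overlap. By (B1), the Borel function
\[
N(V)=\sum_{Q\text{ clean for }V}\ell_Q^{d-sp}e(V,Q)^p
\]
is finite almost everywhere. Choose $N_0$ such that $\{N>N_0\}$ has measure less than $\eta$, and define the \emph{defect} of $V$ by
\[
W_V=U_V\ \text{ if }N(V)\le N_0,\qquad W_V=V\cap B'\ \text{ otherwise}.
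\]
Then $\calH^u_\infty(W_V)\le\eta+C\mathbf 1_{N(V)>N_0}$, and the integral of the right-hand side is $\lesssim\eta$. By \eqref{CS}, the Cauchy--Schwarz inequality, \eqref{planch} and \eqref{adm},
\begin{equation}\label{defect}
\int\Big(\int_{W_V}\varphi\,d\Leb_d\Big)dV\lesssim\eta^{1/2}\,I_{u+d'}(\varphi)^{1/2}
\end{equation}
for every bounded, compactly supported $\varphi\ge0$. The constant does not depend on $N_0$.

\subsection{Capacity of the bad cubes}

Put $c_0=\nu_0\kappa^2/4$ and
\[
\calB=\Big\{Q\in\calD(B):\int\Leb_d(W_V\cap B_Q)\,dV>c_0\ell_Q^D\Big\}.
\]
Let $U$ be the union of the interiors of the cubes $3Q$, $Q\in\calB$.

\begin{lemma}\label{capbad}
We have $\Capa_{u+d'}(U)\lesssim\eta$.
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure with compact support in $U$. There is a Borel map $x\mapsto Q(x)\in\calB$ on this support, with finitely many values, such that $x\in3Q(x)$. Set
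\[
\varphi=\int\ell_{Q(x)}^{-D}\,\mathbf 1_{B_{Q(x)}}\,d\mu(x).
\]
By the definition of $\calB$, the left-hand side of \eqref{defect} is at least $c_0$.

Let $w=u+d'<D$. If two balls contain $x$ and $y$ respectively, the mean of $|x'-y'|^{-w}$ over their product is $\lesssim|x-y|^{-w}$. This is clear when both radii are less than $|x-y|/8$. Otherwise it follows by averaging first over the larger ball. Hence $I_w(\varphi)\lesssim I_w(\mu)$, and \eqref{defect} gives $1\lesssim\eta\,I_w(\mu)$.
\end{proof}

\subsection{Oscillations on the other cubes}

\begin{lemma}\label{sumgood}
We have $\sum_{Q\in\calD(B)\setminus\calB}\ell_Q^{D-sp}e(Q)^p<\infty$.
\end{lemma}

\begin{proof}
Let $Q\in\calD(B)\setminus\calB$, and let $G_Q$ be the set of planes with $N(V)\le N_0$ for which $Q$ is clean. By Markov's inequality, the planes with $\Leb_d(W_V\cap B_Q)\ge\kappa\ell_Q^d/2$ have measure at most $\nu_0\kappa\ell_Q^{d'}/2$. Any other plane either belongs to $G_Q$, or has $W_V=V\cap B'$. In the second case $e(V,Q)=0$, by \eqref{small}.

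Suppose that $p<\infty$, and set $\Sigma_Q=\int_{G_Q}e(V,Q)^p\,dV$. If $\lambda^p>2\Sigma_Q/(\nu_0\kappa\ell_Q^{d'})$, the set $\{V:e(V,Q)>\lambda\}$ has measure at most $\nu_0\kappa\ell_Q^{d'}$. Since $\nu(\calO_i)\ge\nu_0$, each $\calO_i$ contains a direction satisfying the hypothesis of Lemma \ref{local}. Therefore $e(Q)^p\lesssim\ell_Q^{-d'}\Sigma_Q$, and
\[
\sum_{Q\notin\calB}\ell_Q^{D-sp}e(Q)^p\lesssim\sum_Q\ell_Q^{d-sp}\Sigma_Q\le\int_{N\le N_0}N(V)\,dV<\infty.
\]
If $p=\infty$, the same argument applies with $\lambda=N_0\ell_Q^s$.
\end{proof}

Lemmas \ref{capbad}, \ref{sumgood} and \ref{extension} prove Theorem \ref{key}.

\section{Proof of Theorem \ref{holder}: exponents at scaling points}\label{secHolder}

\subsection{Reduction to the first assertion}

Assume (1), and let $t=\dim S_f(h)$. The set $S_f(h)$ is Borel. Take $t_k\in(d',t)$ increasing to $t$, Frostman measures $\mu_k$ of exponent $t_k$ on $S_f(h)$, and $u_k\in(0,t_k-d')$ tending to $t-d'$.

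Since $I_{u_k+d'}(\mu_k)<\infty$, Lemma \ref{slices}(1) shows that $\{H:J_{u_k}(\mu_k,H)=\infty\}$ has dimension at most $dd'-u_k$. By (1) and Lemma \ref{slices}(3), we get $\esssup_ad_{f_{H+a}}(h)\ge u_k$ outside a set $\mathcal N_k$ of dimension at most $dd'-u_k$. A direction for which this essential supremum is less than $t-d'$ lies in $\bigcup_l\bigcap_{k\ge l}\mathcal N_k$, which has dimension at most $dd'-(t-d')$. Together with \eqref{easy}, this proves (2).

\medskip

We prove (1) by contradiction. The idea is that, if many planes through points of $S_f(h)$ carry smoother traces, then the same holds for nearly all neighboring points. This forces the mean oscillation of $f$ to be too small.

\subsection{Choice of the directions}

Let $m=\lfloor h\rfloor+1$ and $M=D(m-1)+1$. For $\gamma\in(h,m)$ and $r_0>0$, consider the closed set
\[
A_{\gamma,r_0}=\big\{(x,H):\osc^m_\infty\big(f_{H+x},B(x,r)\cap(H+x)\big)\le r^\gamma\text{ for all }r\le r_0\big\}.
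\]
On $S_f(h)$ we always have $h_{f_{H+x}}(x)\ge h$. If the inequality is strict, then $(x,H)$ belongs to one of these sets with rational parameters.

Suppose that (1) fails. Then for some $A=A_{\gamma,r_0}$, the Borel set of $H$ such that $\mu\{x:(x,H)\in A\}>0$ has dimension greater than $dd'-(t-d')$. Lemma \ref{slices}(1) provides $u\in(0,t-d')$ and a $u$-admissible measure $\nu$ with $(\mu\otimes\nu)(A)>0$. The set
\[
A^*=\{(x,H_1,\dots,H_D):(x,H_i)\in A\text{ for all }i\}
\]
has positive $\mu\otimes\nu^{\otimes D}$-measure. Almost every tuple is transversal, because $\nu$-almost no $H$ lies in a given hyperplane. So there is a transversal tuple above every neighborhood of which $A^*$ has positive measure. Let $\calO_i,K,\kappa$ be associated with it by Lemma \ref{local}, and put
\[
c_1=\kappa^2/\Leb_D(B(0,K)).
\]

A set of positive product measure has relative measure arbitrarily close to $1$ in some measurable rectangle. We apply this to $A^*\cap(\R^D\times\prod_i\calO_i)$. We obtain normalized restrictions $\nu_i$ of $\nu$, carried by $\calO_i$, and a set $F\subset S_f(h)$ with $\mu(F)>0$, such that
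\begin{equation}\label{most}
\nu_i\{H:(x,H)\notin A\}\le\frac{c_1}{2D}\qquad(x\in F,\ 1\le i\le D).
\end{equation}

Put $w=u+d'$, fix $\tau\in(w,t)$, and let $\theta=(\tau-w)/(4D+4)$. Note that $\tau<D$. Choose $\eps>0$, and then $\eps_1>0$, such that
\begin{equation}\label{param}
h+\eps_1<\frac{\gamma}{1+\eps},\qquad 2\eps_1<\frac{\theta\eps}{1+\eps}.
\end{equation}
By Lemma \ref{order}, after shrinking $F$ to a compact set of positive measure, there is $r_1>0$ such that for all $x\in F$ and $r\le r_1$,
\begin{equation}\label{scal}
r^{h+\eps_1}\le\osc^M_1(f,B(x,r))\le\osc^M_\infty(f,B(x,r))\le r^{h-\eps_1}.
\end{equation}

\subsection{Choice of a cube}

\begin{lemma}\label{cube}
For arbitrarily large $j$, there are a dyadic cube $R$ of side $\rho=2^{-j}$ and a probability measure $\sigma$ carried by $F\cap R$ such that $\sigma(Q)\le j^2(\ell_Q/\rho)^\tau$ for all dyadic cubes $Q\subset R$.
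\end{lemma}

\begin{proof}
Let $\mu'$ be the normalized restriction of $\mu$ to $F$, and let $J\ge2$. Since $\tau<t$, the ratio $\mu'(Q)/\ell_Q^\tau$ tends to $0$ with $\ell_Q$. For $x\in F$, let $R(x)$ be the largest cube that maximizes this ratio among the dyadic cubes containing $x$ of generation at least $J$. The sets $F_R=\{x\in F:R(x)=R\}$ partition $F$.

As $\sum_{j\ge J}j^{-2}<1$, some cube $R$ of generation $j\ge J$ satisfies $\mu'(F_R)>j^{-2}\mu'(R)$. If $Q\subset R$ meets $F_R$, then $\mu'(Q)\le\mu'(R)(\ell_Q/\rho)^\tau$. So the normalized restriction of $\mu'$ to $F_R$ is suitable.
\end{proof}

Fix such $R$ and $\sigma$, with $j$ large. Implicit constants will not depend on $j$. Put
\[
\delta=2^{-\lceil\eps j\rceil},\qquad r=\delta\rho.
\]
Call a plane \emph{regular} if it is of the form $H+x$ with $x\in\overline R$ and $(x,H)\in A$. The regular planes form a compact set. Define
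\[
b(y)=\sum_{i=1}^D\nu_i\{H:H+y\text{ is not regular}\}.
\]
By \eqref{most}, we have $\int b\,d\sigma\le c_1/2$. Among the dyadic cubes $Q\subset3R$ with $\ell_Q\le r$, call \emph{bad} those for which the mean of $b$ on $B_Q$ exceeds $c_1$, and call the others \emph{good}.

\begin{lemma}\label{good}
Every good cube satisfies $e(Q)\lesssim\rho^\gamma$.
\end{lemma}

\begin{proof}
We have $B_Q\subset B(x,C\rho)$ for all $x\in\overline R$. So every regular plane satisfies $e(V,Q)\le\lambda:=(C\rho)^\gamma$. Since $\int_{B_Q}b\le\kappa^2\ell_Q^D$, for each $i$ there is $H_i\in\calO_i$ such that the non-regular planes parallel to $H_i$ fill a volume at most $\kappa^2\ell_Q^D$ of $B_Q$. A plane with $e(V,Q)>\lambda$ is not regular, and it satisfies $\Leb_d(V\cap B_Q)\ge\kappa\ell_Q^d$ by \eqref{small}. The hypothesis of Lemma \ref{local} follows.
\end{proof}

\subsection{Volume of the bad cubes}

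Let $Z$ be the union of the bad cubes. The point of the next lemma is that the gain is a power of the scale.

\begin{lemma}\label{volume}
If $j$ is large, there is a dyadic cube $Q_0\subset R$ of side $r$, meeting $F$, such that $\Leb_D(Z\cap3Q_0)\le\delta^\theta r^D$.
\end{lemma}

\begin{proof}
Suppose not. We shall move $\sigma$ slightly, onto the bad cubes, and show that this cannot change $\int b\,d\sigma$ by much. Rescale so that $\rho=1$ and $r=\delta$.

For each cube $Q$ of side $\delta$ with $\sigma(Q)>0$, choose finitely many disjoint bad cubes in $3Q$, of total volume at least $\delta^{\theta+D}$. Spread the mass $\sigma(Q)$ uniformly on their union. The resulting probability measure $\sigma'$ satisfies
\[
\sigma'(B(x,\ell))\lesssim\Gamma\ell^\tau\quad\text{for all }x,\ell,\qquad\text{where }\Gamma=j^2\delta^{-\theta}.
\]
For $\ell\ge\delta$ this follows from Lemma \ref{cube}. For $\ell<\delta$ it holds because the density of $\sigma'$ is $\lesssim\Gamma\delta^{\tau-D}$.

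Next, spread the mass given to each chosen cube $Q'$ uniformly on $B_{Q'}$. We obtain a probability density $\varphi$ with $\int b\,\varphi\ge c_1$. The uniform distribution on a ball containing $y$ gives to $B(x,\ell)$ a mass $\lesssim\min(1,\ell/|x-y|)^D$. Since $\tau<D$, we still have $\int_{B(x,\ell)}\varphi\lesssim\Gamma\ell^\tau$. Moreover, in passing from $\sigma$ to $\varphi$, no mass has moved by more than $C\delta$.

Let $\chi=\varphi-\sigma$ and $\delta_1=\delta^{1/(2D+2)}$. Write the kernel $|z|^{-w}$ as the sum of $\min(|z|^{-w},\delta_1^{-w})$ and of a remainder supported in $|z|\le\delta_1$. The first part has Lipschitz constant $\lesssim\delta_1^{-w-1}$, so it contributes $\lesssim\delta\delta_1^{-w-1}\le\delta^{1/2}$ to $I_w(\chi)$. The remainder contributes $\lesssim\Gamma\delta_1^{\tau-w}=j^2\delta^\theta$.

For each $H$, the set of $y$ such that $H+y$ is not regular is a union of fibers of $\pi_{H^\perp}$. Lemma \ref{slices}(2) and the admissibility of the $\nu_i$ now give
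\[
\frac{c_1}2\le\int b\,d\chi\lesssim\sum_{i=1}^D\int J_u(\chi,H)^{1/2}d\nu_i(H)\lesssim I_w(\chi)^{1/2}\lesssim(\delta^{1/2}+j^2\delta^\theta)^{1/2}.
\]
This is false for large $j$.
\end{proof}

\subsection{Conclusion}

For every good cube $Q$, Lemma \ref{good} provides $P_Q\in\Pi_M$ fitting $f$ on $Q$ within $C\rho^\gamma$. The cube $Q_0$ is good, since $\delta^\theta<1$.

Let $y\in3Q_0\setminus Z$. For $k\ge1$, the dyadic cube $Q_k$ of side $2^{-k}r$ containing $y$ is good. By \eqref{chain}, $|P_{Q_k}(y)-P_{Q_{k-1}}(y)|\lesssim\rho^\gamma$. For some $k\lesssim j$ we have $\ell_{Q_k}^\alpha\le\rho^\gamma$. Then $|f-f(y)|\lesssim\rho^\gamma$ on $Q_k$, and \eqref{remez} gives $|P_{Q_k}(y)-f(y)|\lesssim\rho^\gamma$. Therefore
\[
|f-P_{Q_0}|\lesssim j\rho^\gamma\qquad\text{on }3Q_0\setminus Z.
\]

Take $x\in F\cap Q_0$, so that $B(x,r)\subset3Q_0$. By \eqref{scal}, some $P\in\Pi_M$ satisfies $|f-P|\le r^{h-\eps_1}$ on $B(x,r)$. Then $|P-P_{Q_0}|\lesssim r^{h-\eps_1}$ on $B(x,r)\setminus Z$, which is more than half of the ball. By \eqref{remez}, $|f-P_{Q_0}|\lesssim r^{h-\eps_1}$ on the whole ball. Splitting the mean according to $Z$, we get
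\[
\osc^M_1(f,B(x,r))\lesssim j\rho^\gamma+\delta^\theta r^{h-\eps_1}\lesssim j\,r^{\gamma/(1+\eps)}+r^{h-\eps_1+\theta\eps/(1+\eps)}.
\]
By \eqref{param}, this is $o(r^{h+\eps_1})$ as $j\to\infty$, which contradicts \eqref{scal}. Theorem \ref{holder} is proved.

\appendix

\section{Measurability}\label{appMeas}

\begin{lemma}\label{meas}
Let $0<u<d$. The set $\Theta_u$ is analytic. If $\nu(\Theta_u)=1$, the sets $U_V$ of Section \ref{secKey} can be chosen so that $\{(V,x):x\in U_V\}$ is Borel.
\end{lemma}

\begin{proof}
Let $L^0$ be the Polish space of measurable functions on $\R^d$, with local convergence in measure. By Fatou's lemma, the Besov quasi-norm is lower semicontinuous on $L^0$. For affine isometries $\iota:\R^d\to\R^D$, the map $\iota\mapsto f\circ\iota\in L^0$ is Borel, by Fubini's theorem. Let $X_k$ be the set of triples $(\iota,g,(B_i))$, where $g\in B^s_p(\R^d)$ and $(B_i)$ is a sequence of balls of $\R^d$, such that
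\[
\sum_i(\diam B_i)^u<1/k,\qquad f\circ\iota=g\ \text{ a.e.\ on }\iota^{-1}(B(0,k))\setminus\bigcup_iB_i.
\]
This set is Borel, so its image under $(\iota,g,(B_i))\mapsto\iota(\R^d)$ is analytic. The intersection $\mathcal G$ of these images is the set of planes on which $f$ is $u$-quasi $B^s_p$.

A direction $H$ belongs to $\Theta_u$ exactly when $\{x\in\R^D:H+x\in\mathcal G\}$ has full Gaussian measure. The parameters for which the section of an analytic set has measure greater than a given number form an analytic set \cite[Theorem 29.26]{Ke}. Hence $\Theta_u$ is analytic.

If $\nu(\Theta_u)=1$, almost every plane belongs to $\mathcal G$. Take $k$ large. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} selects a triple of $X_k$ above each $V\in\mathcal G$ in a universally measurable way. This selection is Borel outside a null set, and we put $U_V=B'\cap\iota(\bigcup_iB_i)$.
\end{proof}

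\section{Examples}\label{appEx}

Let $0<h<1$. Let $\psi$ be smooth and supported in the unit ball, with $0\le\psi\le1$ and $\psi(0)=1$.

\subsection{Cusps that the traces miss}

Let $d'<t<D$. Take powers of two $\delta_n$ decreasing to $0$ very fast, and put $r_n=\delta_n^{t/D}$. We may assume that $(n+5)\delta_n\le r_n/4$. Starting from the closed unit ball $E_0$, define
\[
Y_n=\{z\in r_n\Z^D:B(z,r_n)\subset E_{n-1}\},\qquad E_n=\bigcup_{z\in Y_n}B(z,\delta_n).
\]
If the decay is fast enough, the mass distribution principle shows that $E=\bigcap E_n$ has dimension $t$. Fix a unit vector $v$ and put
\[
f(x)=\sum_{n\ge1}\sum_{z\in Y_n}\delta_n^h\,\psi\Big(\frac{x-z}{\delta_n}-(n+3)v\Big).
\]
The bump attached to $z\in Y_n$ is supported in $B(z,r_n/4)\setminus E_n$. The supports are therefore disjoint, $f\in C^h$, $f=0$ on $E$, and $f$ is smooth off $E$.

For $x\in E$ and large $n$, the ball $B(x,(n+5)\delta_n)$ contains a bump of generation $n$, and $f$ vanishes on half of this ball. So $\osc^1_1\gtrsim n^{-D}\delta_n^h$ on it, and $x$ is a cusp of exponent $h$. Since $\sum_n\#Y_n\,\delta_n^t\lesssim\sum_n\Leb_D(E_{n-1})<\infty$, (B2) gives $f\in B^s_p$ with $s=h+(D-t)/p$, for every $p<\infty$. Thus
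\[
d_f(h)=t=D+(h-s)p.
\]

Now let $v\notin H$, and let $x\in E\cap B(z,\delta_n)$ with $z\in Y_n$. For large $n$, the plane $H+x$ misses the bump attached to $z$. The other bumps of generation $n$ are at distance at least $r_n/2$ from $x$. Hence $|f(y)|\lesssim|y-x|^{hD/t}$ for $y\in H+x$ near $x$. It follows that $d_{f_V}(h)=-\infty$ for \emph{every} plane $V$ not parallel to $v$.

\subsection{Oscillations that the traces miss}

The following function is in the spirit of lacunary wavelet series \cite{J00}:
\[
f(x)=\sum_{j\ge1}\sum_{z\in2^{-j}\Z^D}2^{-jh}\,\psi\big(2^{(D+1)j}(x-z)\big).
\]
It belongs to $C^{h/(D+1)}$. In any direction, the planes that meet a bump of generation $j$ inside a given ball have measure $\lesssim2^{jD-j(D+1)d'}$. By the Borel--Cantelli lemma, almost every trace is $C^\infty$.

On the other hand, almost every $x$ satisfies $\dist(x,2^{-j}\Z^D)\ge j^{-2}2^{-j}$ for all large $j$. After finitely many generations are removed, the series vanishes at $x$ and its supremum on $B(x,r)$ is $r^{h+o(1)}$. Thus $\osc^1_\infty(f,B(x,r))=r^{h+o(1)}$ almost everywhere, and $d_f(h)=D$.

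\subsection{Compact sets}

Let $E\subset\R^D$ be a nonempty compact set of measure zero. Let $f$ vanish on $E$ and be smooth off $E$, with $f(x)\ge\exp(1/\dist(x,E))$ there. Clearly $\Lambda_f(s,p)\le\dim E$ and $\Lambda_{f_V}(s,p)\le\max(0,\dim E\cap V)$.

If $f$ agrees with an $L^p$ function outside $U$ in a neighborhood of $E$, Chebyshev's inequality shows that $U$ has density $1$ at every point of $E$. By Lemma \ref{density}, $\Lambda_f(s,p)=\dim E$. Theorem \ref{main} then gives the slicing theorem for $E$. Finally, if $\dim E=d'$ and $\calH^{d'}(E)=0$, almost all traces of $f$ are smooth. By \eqref{frost}, the index $d'$ in Theorem \ref{converse} cannot be replaced by a smaller one.

\end{document}
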